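\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\nm}[2]{\Vert #1\Vert_{#2}}
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\op}{\operatorname{Op}}
\newcommand{\SG}{\operatorname{SG}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathscr S}
\newcommand{\cH}{\mathscr H}
\newcommand{\ep}{\varepsilon}
\newcommand{\fy}{\varphi}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
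\newtheorem{rem}[thm]{Remark}

\title[Sharp inclusions for global wave-front sets]
{Sharp inclusions for global wave-front sets of quasi-Banach type,
and limit operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wave-front, micro-local, limit operator, Weyl calculus,
quasi-Banach space, modulation space}
\subjclass[2020]{35A18, 35S05, 35H10, 47A53}

\begin{document}

\begin{abstract}
We prove microlocality and microellipticity, with respect to global
wave-front sets of general spaces of distributions, for a family of
Weyl--H\"ormander classes. It contains all $\SG$-classes, as well as
borderline classes without asymptotic calculus. A point is declared
characteristic when some limit operator at that point annihilates a
non-zero temperate distribution. For every admissible pair
$(\cB,\cC)$ of quasi-Banach spaces and every symbol $a$, we then
determine exactly which pairs of sets occur as $\WF_\cC(a^wf)$ and
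$\WF_\cB(f)$. In particular, no point can be removed from the
characteristic set, and regularity without loss does not depend on
the spaces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $T$ be a pseudo-differential operator on $\rr d$ and let
$f\in\cS'(\rr d)$. Suppose that we know where in phase space $Tf$
fails to belong to a given space. What can be said about $f$? If the
symbol of $T$ is elliptic and the calculus has asymptotic expansions,
then $f$ and $Tf$ are singular at the same places. Without such
expansions this may be false even for a symbol which lies between two
positive constants (see Example \ref{ex:positive}).

Coriasco, Johansson and Toft \cite{CJT} studied the question by means
of the global wave-front set $\WF_\cB(f)$ with respect to a Banach or
Fr\'echet space $\cB$. As in the earlier paper \cite{CM}, this set has
components of $\psi$-, $e$- and $\psi e$-type. Their main theorem
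concerns symbols in $\SG^{(\omega_0)}_{r,\rho}$, that is,
$$
|\partial_x^\alpha\partial_\xi^\beta a(x,\xi)|\le C_{\alpha,\beta}\,
\omega_0(x,\xi)\eabs x^{-r|\alpha|}\eabs\xi^{-\rho|\beta|},
$$
and pairs $(\cB,\cC)$ whose orders differ by $\omega_0$. It states that
\begin{equation}\label{eq:old}
\WF_\cC(\op_t(a)f)\subseteq\WF_\cB(f)\subseteq
\WF_\cC(\op_t(a)f)\cup\Char(a),
\end{equation}
where $\Char(a)$ consists of the points near which $|a|/\omega_0$ has
no positive lower bound. The $\psi$-component requires $\rho>0$, the
$e$-component $r>0$, and the $\psi e$-component both. These conditions
make the terms in the symbolic expansions decrease at the point under
consideration.

\medspace

We replace \eqref{eq:old} by a complete description of the two
wave-front sets, and we do not ask for any gain in the calculus. To be
precise, let $a\in S(m,g)$, where $g$ is a geodesically temperate
H\"ormander metric proportional to its symplectic dual. We rescale
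$a/m(X_n)$ symplectically around points $X_n$ which tend to a point $p$
at infinity, and call $p$ characteristic if the Weyl operator of some
limit is not injective on $\cS'$. Theorem \ref{thm:main} improves the
result of \cite{CJT} in three respects.
\begin{itemize}
\item The inclusions \eqref{eq:old} hold for all these classes. For
$r,\rho>0$ and the very same three components as in \cite{CJT}, it is
enough that
\begin{equation}\label{eq:four}
|\partial_x^\alpha\partial_\xi^\beta a|\le C_{\alpha,\beta}\,m\,
\eabs x^{-r|\alpha|+\gamma|\beta|}
\eabs\xi^{-\rho|\beta|+\delta|\alpha|},
\end{equation}
with $0\le\gamma\le r\le1$, $0\le\delta\le\rho\le1$ and
$\gamma,\delta<1$, the spaces being admissible for this class. The
equalities $\gamma=r$ and $\delta=\rho$ are allowed. The cases $r=0$
and $\rho=0$ are covered too, after an unavoidable change of the
components. Under the hypotheses of \cite{CJT}, the two characteristic
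sets agree.

\item If $\cB$ and $\cC$ are quasi-Banach spaces, then closed sets
$W_1,W_2$ are of the form $\WF_\cC(a^wf),\WF_\cB(f)$ if and only if
$$
W_1\subseteq W_2\subseteq W_1\cup\Char(a)
$$
and, for some $N$, the function $\eabs X^Na(X)$ is unbounded near every
point of $W_1$. As far as we know, this is new even for
$\SG^{0,0}_{1,1}$ and modulation spaces.

\item Microlocal regularity without loss for one pair of quasi-Banach
spaces implies the same for all pairs. It is equivalent to the
existence of a microlocal left parametrix in the calculus.
\end{itemize}

The theory in \cite{CJT} was continued in \cite{CJT2,CJT3}, for
Fourier integral operators and for sequences of spaces. For the Gabor
wave-front set, Rodino and Wahlberg \cite{RW1} proved microlocality
for symbols in $S^0_{0,0}$. The microelliptic inclusions in their
recent anisotropic theory \cite{RW2} assume a positive gain.
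Distributions with one prescribed global wave-front set of Schwartz
type are constructed in \cite{CM,SW}.

Testing an operator on its limits is an old idea, which goes back to
Favard. Rabinovich and Roch used it to characterize the Fredholm
property for the Euclidean metric, on $L^2$ and on the modulation
spaces $M^{2,p}$ \cite{RR1,RR2}. Pilipovi\'c and Prangoski \cite{PP}
showed that the Fredholm property on the Sobolev spaces $H(m,g)$ is
equivalent to ellipticity, for geodesically temperate metrics whose
Planck function vanishes at infinity. They do not need $g$ to be
proportional to its dual. Injectivity of model operators also governs
hypoellipticity with multiple characteristics \cite{Gr,BGH} and
maximal hypoellipticity \cite{AMY}. The closest relative of our Theorem
\ref{thm:equiv} is Mohsen's solution \cite{Mo} of the microlocal
Helffer--Nourrigat conjecture. It concerns $L^2$-Sobolev spaces and a
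calculus built on vector fields, and neither result contains the other.

Our proofs borrow the confinement technique of Bony and Lerner
\cite{BL}, spectral invariance \cite{BC,Le}, Shnol's way of truncating
generalized eigenfunctions \cite{Sh}, and the use of Baire's theorem to
prescribe singularities (cf. \cite[Section 26.1]{Ho}). The main
difficulty is that nothing is known about the quasi-norm of $\cB$
except that operators of order zero are bounded. It is dealt with in
Proposition \ref{prop:apriori}.

\medspace

Section \ref{sec:prel} contains the calculus and the definition of
characteristic points. Wave-front sets are introduced in Section
\ref{sec:wf} and compared with those in \cite{CJT}. The main results
are proved in Section \ref{sec:main} and illustrated in Section
\ref{sec:ex}. The parametrix is constructed in Appendix A.

\section{Preliminaries}\label{sec:prel}

Points of $\rr{2d}$ are written $X=(x,\xi)$, and
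$\eabs X=(1+|X|^2)^{1/2}$. The Weyl operator with symbol $a$ is $a^w$,
and $(a\#b)^w=a^wb^w$. We let $\cR$ be the set of operators with symbols
in $\cS(\rr{2d})$. They map $\cS'$ continuously into $\cS$. For
$v,\psi\in\cS$, the operator $f\mapsto(f,\psi)v$ is denoted by
$v\otimes\psi^*$. Its symbol depends continuously in $\cS(\rr{2d})$ on
$v$ and $\psi$.

Let $H_\alpha$ be the normalized Hermite functions, $\phi=H_0$, and let
$\cH^s$ be the Hilbert space with norm given by
$$
\nm fs^2=\sum_\alpha(1+|\alpha|)^s|(f,H_\alpha)|^2 .
$$
Then $\cS=\bigcap\cH^s$, each bounded subset of $\cS'$ is bounded in
some $\cH^s$, and the embedding $\cH^s\subseteq\cH^{s-1}$ is compact.

\subsection{Metrics and symbols}
Let $g$ be a continuous Riemannian metric on $\rr{2d}$ with symplectic
dual $g^\sigma$. Throughout the paper we assume that, for some positive
constants $c_0,C,N$:
\begin{itemize}
\item[(G1)] $(g_X/g_Y)^{\pm1}\le C$ when $g_X(X-Y)\le c_0$;
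\item[(G2)] $(g_X/g_Y)^{\pm1}\le C(1+g^\sigma_X(X-Y))^N$;
\item[(G3)] $g^\sigma=h^{-2}g$ for a function $h$ with $0<h\le1$;
\item[(G4)] $(g_X/g_Y)^{\pm1}\le C(1+d_G(X,Y))^N$, where $d_G$ is the
geodesic distance of the metric $G=g/h$.
\end{itemize}
A \emph{$g$-weight} is a positive function $m$ such that (G1) and (G2)
hold for $m(X)/m(Y)$. Let $|a|_k^g(X)$ be the supremum of
$|\partial_{T_1}\cdots\partial_{T_k}a(X)|$ over $g_X(T_j)\le1$. The
Fr\'echet space $S(m,g)$ is defined by the seminorms
$\sup|a|^g_k/m$, $k\ge0$. We write $\Psi(m)$ for the corresponding set
of Weyl operators, and $\Psi=\Psi(1)$.

We have $g\le G=G^\sigma$ and $\det G=1$. Thus $h=(\det g)^{1/2d}$ is a
$g$-weight, and (G4) also holds for $G_X/G_Y$. If $g_X(X-Y)\ge c$, then
$g_X^\sigma(X-Y)\le G_X(X-Y)^2/c$. Hence $G$ satisfies (G1)--(G4), every
$g$-weight is a $G$-weight, and $S(m,g)\subseteq S(m,G)$. For a point
$X$ and a non-empty set $F$ we put
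$$
w_X=1+d_G(X,\,\cdot\,),\qquad w_F=1+d_G(F,\,\cdot\,).
$$
Then, with new constants,
\begin{equation}\label{eq:dist}
w_X(Y)\le C(1+G_X(X-Y))^N,\qquad 1+G_X(X-Y)\le Cw_X(Y)^N .
\end{equation}
The first estimate follows by integration along the segment from $X$ to
$Y$. For the second, join $X$ to $Y$ by a curve of $G$-length at most
$w_X(Y)$, and note that $G_X\le Cw_X(Y)^NG_Z$ at each point $Z$ of the
curve. Since $w_F(Y)\le w_F(X)w_X(Y)$, it follows that $w_F$ is a
$G$-weight, with constants independent of $F$.

We use the following known facts. The first four hold for $G$ as well
as for $g$.
\begin{itemize}
\item[(F1)] For each small $c>0$ there is a locally finite family of
balls $\{g_{X_\nu}(\,\cdot-X_\nu)\le c\}$ with bounded overlap, and a
subordinate partition of unity $\fy_\nu\ge0$ which is bounded in
$S(1,g)$ \cite[Lemma 18.4.4]{Ho}.

\item[(F2)] The maps $(a,b)\mapsto a\#b$ and $(a,b)\mapsto a\#b-ab$ are
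continuous from $S(m_1,g)\times S(m_2,g)$ to $S(m_1m_2,g)$ and to
$S(m_1m_2h,g)$, respectively. The bounds depend on the weights only
through their constants in (G1) and (G2)
(\cite[Theorem 18.5.4]{Ho}, \cite[Section 2.3]{Le}).

\item[(F3)] The operators in $\Psi(m)$ are continuous on $\cS$ and
$\cS'$, and $a\mapsto a^w$ is continuous from $S(1,g)$ to the bounded
operators on $L^2$ \cite[Theorems 18.6.2 and 18.6.3]{Ho}.

\item[(F4)] Some $\Lambda\in\Psi(m)$ has an inverse in $\Psi(1/m)$
(\cite{BC}, \cite[Section 2.6]{Le}).

\item[(F5)] If $a\in S(1,G)$ and $a^w$ is invertible on $L^2$, then its
inverse has a symbol $b\in S(1,G)$
(\cite{BC}, \cite[Theorem 2.6.27]{Le}).
\end{itemize}
The last fact also holds for $g$. Indeed, the functions
$m_T(X)=g_X(T)^{1/2}$, $T\ne0$, are $G$-weights with uniform constants.
If $a\in S(1,g)$, then $\partial_{T_1}\cdots\partial_{T_k}a$ is bounded
in $S(m_{T_1}\cdots m_{T_k},G)$, uniformly in the $T_j$. By (F2) and
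repeated use of $\partial_Tb=-b\#\partial_Ta\#b$, the same holds for
$b$. Hence $b\in S(1,g)$.

\subsection{Rescaling}
Since $G=G^\sigma$, we may fix for each $X$ a linear symplectic map
$S_X$ with $G_X(S_XY)=|Y|^2$. Put $\kappa_XY=X+S_XY$. There is a unitary
operator $U_X$, which is an automorphism of $\cS$ and of $\cS'$, such
that $U_X^*a^wU_X=(a\circ\kappa_X)^w$ for all $a$ (see
\cite[Lemma 18.6.4 and Theorem 18.5.9]{Ho}). For $A=a^w$ with
$a\in S(m,G)$ we set
$$
a_X=m(X)^{-1}a\circ\kappa_X,\qquad A_X=a_X^w=m(X)^{-1}U_X^*AU_X .
$$

\begin{lemma}\label{lem:rescale}
The following statements hold, with bounds independent of $X$.
\begin{enumerate}
\item Each Schwartz seminorm of $b\circ\kappa_X$ is controlled by
finitely many seminorms of $b$ in $S(w_X^{-N},G)$, for some $N$.
Conversely, each seminorm of $b$ in any $S(w_X^{-N},G)$ is controlled by
a Schwartz seminorm of $b\circ\kappa_X$. So is each seminorm of $b$ in
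$S(1,g)$, as long as $h(X)$ is bounded from below.

\item If $a$ stays bounded in $S(m,G)$, where $m$ may vary among
$G$-weights with fixed constants, then the operators $A_X$ are
equicontinuous on $\cS$.

\item Let $(a_n)$ be bounded in $S(m,g)$ and $b_n=(a_n)_{X_n}$. Then a
subsequence of $(b_n)$ converges in $C^\infty$. If $b_n\to b$ pointwise,
then $b_n^wv\to b^wv$ in $\cS$, uniformly for $v$ in bounded subsets of
$\cS$. Moreover, $b^w$ acts on $\cS'$, and $b_n^wu_n\to b^wu$ in $\cS'$
when $u_n\to u$ in $\cS'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z=\kappa_XY$. By \eqref{eq:dist}, each of $w_X(Z)$ and $\eabs Y$ is
bounded by a constant times a power of the other. By (G4), the quotients
$G_Z(S_XT)/|T|^2$ and $g_Z(S_XT)/(h(X)|T|^2)$ lie between
$C^{-1}\eabs Y^{-N}$ and $C\eabs Y^N$. This gives (1), and also
\begin{equation}\label{eq:resc}
|\partial^\alpha a_X(Y)|\le C_\alpha h(X)^{|\alpha|/2}
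\eabs Y^{N_\alpha}
\end{equation}
for $a$ in a bounded subset of $S(m,g)$.

To prove (2), let $q$ be the symbol of $v\otimes\phi^*$. By (1) and
(F2), each seminorm of $a\#(q\circ\kappa_X^{-1})$ in $S(mw_X^{-N},G)$ is
bounded by a Schwartz seminorm of $v$. Since $m\le Cm(X)w_X^{N_0}$, (1)
shows the same for each Schwartz seminorm of $a_X\#q$. It remains to
note that $A_Xv=(a_X\#q)^w\phi$.

The first claim in (3) follows from \eqref{eq:resc}, which also shows
that pointwise convergence implies convergence in $\cS'(\rr{2d})$. Then
$b_n^wv\to b^wv$ in $\cS'$. Bounded subsets of $\cS$ are relatively
compact, so (2) gives convergence in $\cS$, uniformly on bounded sets.
The same holds for the adjoints, and the last claim follows by duality.
\end{proof}

Taking $X=0$ in (2) and using duality, we find for each $G$-weight $m$
and each $s\ge0$ a number $s'$ such that
\begin{equation}\label{eq:scale}
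a\mapsto a^w\ \text{ is continuous from $S(m,G)$ to }\
\mathcal L(\cH^{s'},\cH^s)\cap\mathcal L(\cH^{-s},\cH^{-s'}).
\end{equation}

\subsection{Admissible spaces}
The next definition is the one in \cite{CJT}, adapted to $g$.

\begin{defn}
A vector space $\cB$ with $\cS\subseteq\cB\subseteq\cS'$ is
\emph{admissible} if $\Psi\cB\subseteq\cB$. A pair $(\cB,\cC)$ of
admissible spaces is \emph{ordered with respect to} the $g$-weight $m$
if $\Psi(m)\cB\subseteq\cC$ and $\Psi(1/m)\cC\subseteq\cB$. Quasi-Banach
spaces are always assumed to be continuously embedded in $\cS'$.
\end{defn}

For instance, $(\Lambda^{-1}L^2,L^2)$ is an ordered pair of Hilbert
spaces when $\Lambda$ is as in (F4). For the $\SG$-metrics, all the
$\SG$-ordered pairs of \cite{CJT} are ordered, in particular the pairs
of modulation spaces $(M(\omega,\mathscr B),M(\omega/\omega_0,\mathscr
B))$.

A quasi-Banach space is an F-space, by the Aoki--Rolewicz theorem, so
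the open mapping and closed graph theorems apply \cite[Chapter 2]{Ru}.
Let $\cB$ be an admissible quasi-Banach space. The embedding
$\cS\subseteq\cB$ has closed graph, and it follows that
$\cH^s\subseteq\cB\subseteq\cH^{-s}$ continuously for large $s$. The map
$(b,f)\mapsto b^wf$ from $S(1,g)\times\cB$ to $\cB$ is separately
continuous by the closed graph theorem, hence continuous
\cite[Theorem 2.17]{Ru}. Thus, for some $L$,
\begin{equation}\label{eq:opnorm}
\nm{b^w}{\cB\to\cB}\le C\max_{k\le L}\sup|b|^g_k .
\end{equation}
Let $w_0$ be $w_X$ with $X=0$. By \eqref{eq:scale} we can fix
$M_0=M_0(\cB)$ such that
\begin{equation}\label{eq:M0}
b\mapsto b^w\ \text{ is continuous from $S(w_0,G)$ to }\
\mathcal L(\cB,\cH^{-M_0}).
\end{equation}

\subsection{Points at infinity}

\begin{defn}
Let $\rr{2d}\sqcup\Omega$ be a compact metrizable space which contains
$\rr{2d}$ as a dense open subspace. It is called \emph{compatible} with
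$g$ if, for any disjoint closed subsets $F_1$ and $F_2$, there are
$c,\ep>0$ such that
\begin{equation}\label{eq:compat}
g_X(X-Y)\ge c\quad\text{and}\quad G_X(X-Y)\ge c\eabs X^\ep
\end{equation}
when $X\in F_1\cap\rr{2d}$ and $Y\in F_2\cap\rr{2d}$.
\end{defn}

The one-point compactification is always compatible, by (G1) and
\eqref{eq:dist}. The following case is the most important one.

\begin{example}\label{ex:SG}
Let $0\le\gamma\le r\le1$, $0\le\delta\le\rho\le1$ and
$\gamma,\delta<1$. The estimates \eqref{eq:four} define $S(m,g)$ for
$$
g=\eabs x^{-2r}\eabs\xi^{2\delta}|dx|^2
+\eabs x^{2\gamma}\eabs\xi^{-2\rho}|d\xi|^2 .
$$
Condition (G1) holds since $g\ge\eabs x^{-2}|dx|^2+\eabs\xi^{-2}|d\xi|^2$,
and (G3) holds with $h=\eabs x^{\gamma-r}\eabs\xi^{\delta-\rho}$. If
$\mu=(r+\gamma)/2$ and $\nu=(\rho+\delta)/2$, then $\mu,\nu<1$ and
$$
G=\eabs x^{-2\mu}\eabs\xi^{2\nu}|dx|^2
+\eabs x^{2\mu}\eabs\xi^{-2\nu}|d\xi|^2 .
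$$
Hence $\eabs x^{1-\mu}$ and $\eabs\xi^{1-\nu}$ are Lipschitz functions
for $d_G$, which gives (G4). Finally, (G2) follows from $g^\sigma\ge G$,
the inequality
$$
(\eabs x/\eabs y)^{\pm1}\le C(1+\eabs x^{-\mu}|x-y|)^{1/(1-\mu)},
$$
and its analogue in $\xi$.

Let $\lambda_1=\eabs x$ if $\rho>0$ and $\lambda_1=\eabs X$ if $\rho=0$.
Let $\lambda_2=\eabs\xi$ if $r>0$ and $\lambda_2=\eabs X$ if $r=0$. We
compactify $\rr{2d}$ by taking the closure of its image under
$X\mapsto(x/\lambda_1,\xi/\lambda_2)$. If $X$ and $Y=(y,\eta)$ belong to
two given disjoint closed sets, then $|x-y|\ge c\lambda_1(X)$ or
$|\xi-\eta|\ge c\lambda_2(X)$. In the first case $g_X(X-Y)\ge c^2$ and
$$
G_X(X-Y)^{1/2}\ge c\lambda_1\eabs x^{-\mu}\eabs\xi^\nu\ge c\eabs X^\ep,
$$
where $\ep=\min(1-\mu,\nu)$ if $\rho>0$, and $\ep=1-\mu$ if $\rho=0$.
The second case is symmetric. So the compactification is compatible.

For $r,\rho>0$ it is a product of two balls, and
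$$
\Omega=(\rr d\times\mathbf S^{d-1})\cup(\mathbf S^{d-1}\times\rr d)
\cup(\mathbf S^{d-1}\times\mathbf S^{d-1}).
$$
We speak of $\psi$-points, $e$-points and $\psi e$-points. If
$\rho>0=r$, then $\Omega$ still contains the $\psi$-points, with the same
neighbourhoods, and similarly for the $e$-points if $r>0=\rho$. If
$r=\rho=0$, then $\Omega=\mathbf S^{2d-1}$, as for the Gabor wave-front
set.
\end{example}

From now on a compatible compactification is fixed. For
$A=a^w\in\Psi(m)$, let $\WF'(A)$ be the complement in $\Omega$ of the
points having a neighbourhood on which $\eabs X^N\partial^\alpha a$ is
bounded for all $N$ and $\alpha$. This set is closed, and it is empty
exactly when $A\in\cR$. A \emph{cutoff at} $p\in\Omega$ is an operator
$\chi^w$, where $\chi\in S(1,g)$ equals $1$ near $p$. Its support is the
closure of $\supp\chi$ in the compactification.

\begin{lemma}\label{lem:micro}
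Let $p\in\Omega$.
\begin{enumerate}
\item Given disjoint closed sets $F_1,F_2$, some $\chi\in S(1,g)$ equals
$1$ on $F_1$ and $0$ on $F_2$. In particular there are cutoffs at $p$
with arbitrarily small support.
\item $\WF'(A_1A_2)\subseteq\WF'(A_1)\cap\WF'(A_2)$ when
$A_j\in\Psi(m_j)$.
\item If $E=e^w\in\Psi$, $p\notin\WF'(E)$ and $X_n\to p$, then
$e_{X_n}\to0$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:compat} and (G1), no ball in (F1) meets both $F_1$ and
$F_2$ if the radius is small. The sum of those $\fy_\nu$ whose supports
meet $F_1$ proves (1).

For (2), let $A_j=a_j^w$ and, say, $p\notin\WF'(A_2)$. By (1) we may
subtract a Schwartz function from $a_2$ and assume that
$F=\supp a_2$ misses a neighbourhood of $p$. We may also assume
$F\ne\emptyset$. For every $N$ we have $a_2\in S(m_2w_F^{-N},G)$, and
thus $a_1\#a_2\in S(m_1m_2w_F^{-N},G)$. By \eqref{eq:compat} and
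\eqref{eq:dist}, $w_F(X)\ge c\eabs X^\ep$ near $p$ for some $c,\ep>0$.
Since $G$ and the weights grow at most polynomially,
$p\notin\WF'(A_1A_2)$. The argument for $A_1$ is the same.

Finally, $G_{X_n}(\kappa_{X_n}Y-X_n)=|Y|^2$ is bounded for fixed $Y$, so
\eqref{eq:compat} forces $\kappa_{X_n}Y\to p$. This proves (3).
\end{proof}

\subsection{Sets of characteristic points}

\begin{defn}\label{def:char}
Let $a\in S(m,g)$ and $p\in\Omega$. If $X_n\to p$ and $a_{X_n}\to b$
pointwise, then $b^w$ is called a \emph{limit operator} of $a$ at $p$.
The set $\Char_m(a)$ consists of all $p$ at which some limit operator of
$a$ is not injective on $\cS'(\rr d)$. We also put
$$
\Sigma_N(a)=\Big\{\,p\in\Omega\,;\,
\limsup_{X\to p}\eabs X^N|a(X)|=\infty\,\Big\}.
$$
\end{defn}

\begin{rem}\label{rem:pointwise}
If $h(X_n)\to0$, then $b$ is constant, by \eqref{eq:resc}. So if
$h(X)\to0$ as $X\to p$, then $p\in\Char_m(a)$ exactly when
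$\liminf_{X\to p}|a(X)|/m(X)=0$.
\end{rem}

\begin{rem}\label{rem:reduce}
Let $A=a^w\in\Psi(m)$, let $\Lambda$ be as in (F4), and put
$\widetilde A=\widetilde a^w=\Lambda^{-1}A\in\Psi$. Then
$A_X=\Lambda_X\widetilde A_X$ and
$\widetilde A_X=(\Lambda^{-1})_XA_X$. By Lemma \ref{lem:rescale}\,(3),
every sequence $(X_n)$ has a subsequence along which these four
operators converge, and then the limits of $A_{X_n}$ and
$\widetilde A_{X_n}$ have the same kernel. Hence
$\Char_m(a)=\Char_1(\widetilde a)$.
\end{rem}

\begin{prop}\label{prop:parametrix}
Let $a\in S(m,g)$ and $p\in\Omega\setminus\Char_m(a)$. Then
$p\notin\WF'(I-Qa^w)$ for some $Q\in\Psi(1/m)$.
\end{prop}

The usual Neumann series is not available, since $h$ may be identically
$1$. A different proof is given in Appendix A.

\section{Global wave-front sets}\label{sec:wf}

We now define the wave-front sets as subsets of $\Omega$, and check that
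they include those of \cite{CJT}.

\begin{defn}
Let $\cB$ be admissible and $f\in\cS'$. The set $\WF_\cB(f)$ is the
complement in $\Omega$ of the points $p$ such that $Pf\in\cB$ for some
$P\in\Psi$ with $p\notin\WF'(I-P)$.
\end{defn}

Evidently $\WF_\cB(f)$ is closed.

\begin{lemma}\label{lem:wf}
Let $(\cB,\cC)$ be ordered with respect to $m$. If $A\in\Psi(m)$ and
$\WF'(A)\cap\WF_\cB(f)=\emptyset$, then $Af\in\cC$.
\end{lemma}

\begin{proof}
By compactness there are $P_1,\dots,P_k\in\Psi$ with $P_jf\in\cB$ such
that the sets $\Omega\setminus\WF'(I-P_j)$ cover $\WF'(A)$. Let
$E=(I-P_1)\cdots(I-P_k)$. Then $AE\in\cR$ by Lemma \ref{lem:micro}, and
$$
(I-E)f=\sum_j(I-P_1)\cdots(I-P_{j-1})P_jf\in\cB .
$$
Hence $Af=A(I-E)f+AEf\in\cC$.
\end{proof}

The case $m=1$, $\cC=\cB$ shows that $p\notin\WF_\cB(f)$ if and only if
$Pf\in\cB$ for all cutoffs $P$ at $p$ with small enough support. It also
shows that
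\begin{equation}\label{eq:empty}
\WF_\cB(f)=\emptyset\quad\Longleftrightarrow\quad f\in\cB .
\end{equation}

\begin{prop}\label{prop:same}
In the setting of Example \ref{ex:SG}, identify conic sets with sets of
directions. Then the $\psi$-points (if $\rho>0$), $e$-points (if $r>0$)
and $\psi e$-points (if $r,\rho>0$) of $\WF_\cB(f)$ form the sets
$\WF^\psi_\cB(f)$, $\WF^e_\cB(f)$ and $\WF^{\psi e}_\cB(f)$ of
\cite{CJT}.
\end{prop}

\begin{proof}
In \cite{CJT}, such a point $p$ is regular when $Pf\in\cB$ for some
$P=\chi_1(x)\chi_2(D)$. Here $\chi_1$ and $\chi_2$ are smooth, equal $1$
near the respective component of $p$, and are compactly supported or
homogeneous of degree zero for large arguments. Both factors belong to
$\Psi$. Since $I-P=(1-\chi_1)+\chi_1(1-\chi_2(D))$, Lemma
\ref{lem:micro}\,(2) gives $p\notin\WF'(I-P)$, so $p\notin\WF_\cB(f)$.
The same lemma shows that $\WF'(P)$ can be placed in any neighbourhood
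of $p$. The converse therefore follows from Lemma \ref{lem:wf}.
\end{proof}

\begin{rem}
The change of $\Omega$ for $\rho=0$ is necessary. Let $x_0\ne0$ and
$a=\sum_{k\ge1}2^{-k}e^{-ik\langle x_0,\xi\rangle}\in\SG^{0,0}_{r,0}$.
Then $a^w\delta_0=\sum2^{-k}\delta_{kx_0}$. With respect to $L^2$, this
distribution has $\psi$-singularities over all the points $kx_0$, and
hence also $\psi e$-singularities. None of them is present in
$\delta_0$. The case $r=0$ is similar, by Fourier transformation.
\end{rem}

\section{Wave-front sets for pseudo-differential
operators}\label{sec:main}

This section contains the main result and its consequences. Recall that
$g$ satisfies (G1)--(G4), and that $\Omega$ is the boundary of a
compatible compactification.

\begin{thm}\label{thm:main}
Let $m$ be a $g$-weight, $a\in S(m,g)$, and let $(\cB,\cC)$ be ordered
with respect to $m$.
\begin{enumerate}
\item For every $f\in\cS'(\rr d)$,
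$$
\WF_\cC(a^wf)\subseteq\WF_\cB(f)\subseteq\WF_\cC(a^wf)\cup\Char_m(a).
$$
\item Assume in addition that $\cB$ and $\cC$ are quasi-Banach spaces,
and let $W_1,W_2\subseteq\Omega$ be closed. There is an
$f\in\cS'(\rr d)$ with
$$
\WF_\cC(a^wf)=W_1\quad\text{and}\quad\WF_\cB(f)=W_2
$$
if and only if $W_1\subseteq W_2\subseteq W_1\cup\Char_m(a)$ and
$W_1\subseteq\Sigma_N(a)$ for some $N$.
\end{enumerate}
\end{thm}

Two auxiliary results are needed. The first one rules out an a priori
estimate at a characteristic point, whatever the space is.

\begin{prop}\label{prop:apriori}
Let $\cB$ be an admissible quasi-Banach space and let $M_0$ be as in
\eqref{eq:M0}. Let $A=a^w\in\Psi$, $p\in\Omega$, and let
$E_1,\dots,E_l\in\Psi$ satisfy $p\notin\WF'(E_j)$. If
\begin{equation}\label{eq:apriori}
\nm f\cB\le C_0\Big(\nm{Af}\cB+\sum_j\nm{E_jf}\cB+\nm f{-M_0}\Big),
\qquad f\in\cS,
\end{equation}
then $p\notin\Char_1(a)$.
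\end{prop}

\begin{proof}
Suppose that $X_n\to p$, $a_{X_n}\to b$ and $b^wu=0$, where
$0\ne u\in\cS'$. Write $\kappa_n$, $U_n$, $w_n$ for $\kappa_{X_n}$,
$U_{X_n}$, $w_{X_n}$, $n\ge1$. Fix a real $\theta\in C^\infty(\mathbf R)$
which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. We may assume
that $C_0\ge1$ and, after passing to a subsequence, that one of the
following cases occurs.

\medskip
\emph{Case I: $h(X_n)\to0$.} Then $b$ is constant, so $b=0$ and
$a(X_n)\to0$. Put
$$
\theta_n(Y)=\theta\big(g_{X_n}(Y-X_n)/\tau\big),\qquad
\Theta_n=\theta_n^w\in\cR .
$$
By (G1) and \eqref{eq:compat} we can fix $\tau>0$ so small that the
following holds for large $n$. The $\theta_n$ are bounded in $S(1,g)$.
They are supported in a fixed neighbourhood of $p$ where the symbols
$e_j$ of $E_j$ decrease rapidly with all derivatives. On
$\supp\theta_n$, the function $h$ is comparable to $h(X_n)$, and
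$|a|\le(2C_0)^{-1}$.

The supports leave every compact set, since $h$ tends to zero on them.
Hence $e_j\theta_n\to0$ in $S(1,g)$ and $\theta_n\to0$ in $S(w_0,G)$.
Furthermore, $\theta_n/h(X_n)$ is bounded in $S(1/h,g)$. For fixed
$k\ge0$, (F2) therefore shows that the symbols of $A^k\Theta_n$ and
$E_jA^k\Theta_n$ differ from $a^k\theta_n$ and $e_ja^k\theta_n$ by
$O(h(X_n))$ in $S(1,g)$. From \eqref{eq:opnorm} and \eqref{eq:M0} we get
$$
\nm{E_jA^k\Theta_n}{\cB\to\cB}\to0,\qquad
\nm{A^k\Theta_n}{\cB\to\cH^{-M_0}}\to0 .
$$
Let $t_k=\limsup_n\nm{A^k\Theta_n}{\cB\to\cB}$. Applying
\eqref{eq:apriori} to $A^k\Theta_nf$, $f\in\cB$, we obtain
$t_k\le C_0t_{k+1}$. On the other hand, \eqref{eq:opnorm} and Leibniz'
rule for $a^k\theta_n$ give $t_k\le Ck^L(2C_0)^{L-k}$ for $k>L$, with $C$
independent of $k$. Thus $t_0\le C_0^kt_k\to0$, and $t_0=0$.

However, $\Theta_n$ is compact and self-adjoint on $L^2$. It has an
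eigenvalue whose modulus is its norm, with an eigenfunction in
$\cS\subseteq\cB$. Consequently
$$
\nm{\Theta_n}{\cB\to\cB}\ge\nm{\Theta_n}{L^2\to L^2}
\ge|((\theta_n\circ\kappa_n)^w\phi,\phi)|\to1,
$$
because $\theta_n(\kappa_nY)=\theta(h(X_n)|Y|^2/\tau)\to1$. This
contradicts $t_0=0$.

\medskip
\emph{Case II: $\inf h(X_n)>0$.} All constants below are independent of
$n$. We proceed in three steps.

\emph{Step 1: rescaled quasi-norms.} For $v\in\cS$ let
$\nm v{(n)}=\nm{U_nv}\cB/\nm{U_n\phi}\cB$. Apply \eqref{eq:opnorm} and
the last part of Lemma \ref{lem:rescale}\,(1) to
$U_n(v\otimes\phi^*)U_n^*$, which maps $U_n\phi$ to $U_nv$, and to
$U_n(\phi\otimes\psi^*)U_n^*$, which maps $U_nv$ to $(v,\psi)U_n\phi$.
For some $s$ and every $\psi\in\cS$ this gives
\begin{equation}\label{eq:sandwich}
\nm v{(n)}\le C\nm vs,\qquad|(v,\psi)|\le C_\psi\nm v{(n)} .
\end{equation}
The symbol of the first operator is bounded in $S(w_n^{-1},G)$. Since
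$w_n^{-1}\le w_0/w_0(X_n)$ and $w_0(X_n)\to\infty$, \eqref{eq:M0} gives
\begin{equation}\label{eq:lower}
\nm{U_nv}{-M_0}/\nm{U_n\phi}\cB\to0,
\end{equation}
uniformly for $v$ in bounded subsets of $\cS$.

\emph{Step 2: truncations.} We claim that
\begin{equation}\label{eq:hw}
h(Y)^{-1/2}\le Cw_n(Y).
\end{equation}
If $g_Y(Y-X_n)\le c_0$, then $h(Y)$ is bounded from below. Otherwise
every curve from $Y$ to $X_n$ leaves the ball
$\{g_Y(\,\cdot-Y)\le c_0\}$, where $G$ is comparable to $g_Y/h(Y)$. Its
length is then at least $ch(Y)^{-1/2}$. This proves \eqref{eq:hw}.

Let $(\fy_\nu)$ be as in (F1) for $g$, with centres $Y_\nu$, and set
$\widetilde w_n=\sum_\nu w_n(Y_\nu)\fy_\nu$. For $Y\in\supp\fy_\nu$,
$$
|w_n(Y)-w_n(Y_\nu)|\le d_G(Y,Y_\nu)\le Ch(Y)^{-1/2}
\le C'\min(w_n(Y),w_n(Y_\nu)).
$$
As $\sum\fy_\nu=1$, it follows that
$C_1^{-1}w_n\le\widetilde w_n\le C_1w_n$ for some $C_1\ge1$, and that
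$|\widetilde w_n|^g_k\le C_k'h^{-1/2}$ for $k\ge1$. For $R\ge1$ put
$$
\theta_{n,R}=\theta(\widetilde w_n/R),\qquad
\Theta_{n,R}=\theta_{n,R}^w\in\cR .
$$
On $\supp\theta_{n,R}$ we have $h^{-1/2}\le CR$, by \eqref{eq:hw}. Hence
the $\theta_{n,R}$ are bounded in $S(1,g)$. Moreover,
$|\theta_{n,R}|^G_1=h^{1/2}|\theta_{n,R}|_1^g\le C/R$.

The symbols $c_{n,R}$ of $[A,\Theta_{n,R}]$ are bounded in $S(1,g)$, and
$\sup_n\nm{c_{n,R}}{L^\infty}\to0$ as $R\to\infty$. In fact, otherwise
$|c_{n_i,R_i}(Z_i)|\ge c>0$ for some sequences with $R_i\to\infty$.
Rescale $a$, $\theta_{n_i,R_i}$ and $c_{n_i,R_i}$ at $Z_i$, and pass to a
subsequence along which all three converge. The second limit is
constant. By Lemma \ref{lem:rescale}\,(3) the third limit is then zero,
although its modulus at the origin is at least $c$. By the interpolation
inequalities for derivatives on $g$-balls, it follows that $c_{n,R}\to0$
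in $S(1,g)$, uniformly in $n$. Thus
\begin{equation}\label{eq:comm}
\ep(R):=\sup_n\nm{[A,\Theta_{n,R}]}{\cB\to\cB}\to0,\qquad R\to\infty .
\end{equation}

Let $K=4C_1^2$, and let $z_{n,R}$ be the symbol of
$[A,\Theta_{n,R}](I-\Theta_{n,KR})$. The functions $\theta_{n,R}$ and
$1-\theta_{n,KR}$ are supported in $F=\{w_n\le2C_1R\}$ and
$F'=\{w_n\ge4C_1R\}$. So they are bounded in $S(w_F^{-N},G)$ and
$S(w_{F'}^{-N},G)$, and $z_{n,R}$ is bounded in $S((w_Fw_{F'})^{-N},G)$,
for every $N$. Since $w_n$ is $1$-Lipschitz for $d_G$,
$$
w_Fw_{F'}\ge2C_1R,\qquad w_n\le2C_1Rw_F\le(w_Fw_{F'})^2 .
$$
Therefore $(w_Fw_{F'})^3\ge Rw_n$, and Lemma \ref{lem:rescale}\,(1)
shows that
\begin{equation}\label{eq:off}
\text{the functions $R\,z_{n,R}\circ\kappa_n$ are bounded in }
\cS(\rr{2d}).
\end{equation}

\emph{Step 3: growth.} Put
$$
v_{n,R}=(\theta_{n,R}\circ\kappa_n)^wu\in\cS,\qquad
\Phi(R)=\limsup_n\nm{v_{n,R}}{(n)} .
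$$
For every $N$, $R^{-N}\theta_{n,R}$ is bounded in $S(w_n^{-N},G)$. Hence
each Schwartz seminorm of $\theta_{n,R}\circ\kappa_n$ and of $v_{n,R}$
grows at most polynomially in $R$. Next choose $\psi\in\cS$ with
$(u,\psi)=1$. Since $R(1-\theta_{n,R})$ is bounded in $S(w_n,G)$ and
$w_n(X_n)=1$, Lemma \ref{lem:rescale}\,(2) gives
$(v_{n,R},\psi)=1+O(1/R)$. By \eqref{eq:sandwich}, for large $R$,
\begin{equation}\label{eq:growth}
0<c\le\Phi(R)\le CR^{N_0}.
\end{equation}

We apply \eqref{eq:apriori} to $f=U_nv_{n,R}=\Theta_{n,R}U_nu$ and
divide by $\nm{U_n\phi}\cB$. Here
$$
Af=U_n(\theta_{n,R}\circ\kappa_n)^wA_{X_n}u
+[A,\Theta_{n,R}]U_nv_{n,KR}+U_n(z_{n,R}\circ\kappa_n)^wu .
$$
Let $n\to\infty$ with $R$ fixed. Since $A_{X_n}u\to b^wu=0$ in $\cS'$,
we have $(\theta_{n,R}\circ\kappa_n)^wA_{X_n}u\to0$ in $\cS$. By Lemmas
\ref{lem:micro}\,(3) and \ref{lem:rescale}\,(3), also
$U_n^*E_jf=(E_j)_{X_n}v_{n,R}\to0$ in $\cS$. Now \eqref{eq:sandwich},
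\eqref{eq:lower}, \eqref{eq:comm} and \eqref{eq:off} give
$$
\Phi(R)\le C\ep(R)\Phi(KR)+C/R .
$$
For large $R$ the last term is at most $\Phi(R)/2$, and so
$\Phi(KR)\ge K^{N_0+1}\Phi(R)$ for all large $R$. Iteration contradicts
\eqref{eq:growth}.
\end{proof}

The second auxiliary result explains the role of $\Sigma_N(a)$.

\begin{lemma}\label{lem:flat}
Let $m$ be a $g$-weight and $\cC$ an admissible quasi-Banach space.
\begin{enumerate}
\item For each $f\in\cS'$ there is an $N$ such that $b^wf\in\cC$
whenever $b\in S(m,g)$ and $\eabs X^Nb$ is bounded.
\item For each $N$ there is an $s\ge0$ such that $\eabs X^Nb$ is bounded
whenever $b\in S(m,g)$ and $\nm{b^wv}\cC\le C\nm v{-s}$ for all
$v\in\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $s$ with $f\in\cH^{-s}$ and $\cH^s\subseteq\cC$. For Schwartz
symbols $q$, the norm of $q^w:\cH^{-s}\to\cH^s$ is at most
$C\max_{|\alpha|\le k}\sup\eabs X^k|\partial^\alpha q|$, for some $k$.
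The derivatives of $b$ of order at most $2k$ are $O(\eabs X^{N_0})$,
where $N_0$ is independent of $b$. Interpolation on unit balls gives
$\partial^\alpha b=O(\eabs X^{(N_0-N)/2})$ for $|\alpha|\le k$. If
$N>N_0+2k$, then $b$ is a limit of test functions in the above norm, and
$b^w$ maps $\cH^{-s}$ into $\cH^s$.

(2) Write $b_{\alpha\beta}=(b^wH_\beta,H_\alpha)$ and
$[\alpha]=(1+|\alpha|)^{1/2}$, and let $\cC\subseteq\cH^{-s_0}$. By the
assumption and \eqref{eq:scale},
$$
|b_{\alpha\beta}|\le C[\alpha]^{s_0}[\beta]^{-s},\qquad
|b_{\alpha\beta}|\le C[\alpha]^{-t}[\beta]^{t'},
$$
where $t$ is arbitrary and $t'=t'(t)$ does not depend on $b$. Given $J$,
take $t=s_0+2J$ and $s=t'+2J$. The geometric mean of the two bounds is
$C([\alpha][\beta])^{-J}$. The symbol $q_{\alpha\beta}$ of
$H_\alpha\otimes H_\beta^*$ satisfies
$\eabs X^N|q_{\alpha\beta}|\le C([\alpha][\beta])^{J_0}$, with $J_0$
depending only on $N$ and $d$. Since
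$b=\sum b_{\alpha\beta}q_{\alpha\beta}$, it suffices to take $J>J_0+2d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $A=a^w$.

(1) If $p\notin\WF_\cB(f)$ and $P$ is a cutoff at $p$ with small
support, then $\WF'(PA)$ misses $\WF_\cB(f)$. By Lemma \ref{lem:wf},
$PAf\in\cC$, which is the first inclusion. Next let
$p\notin\WF_\cC(Af)\cup\Char_m(a)$, and take $Q$ from Proposition
\ref{prop:parametrix}. For a cutoff $P$ at $p$ with small support we
have $P(I-QA)\in\cR$. Also $PQAf\in\cB$, by Lemma \ref{lem:wf} for the
pair $(\cC,\cB)$. Hence $Pf\in\cB$.

\medskip
(2) \emph{Necessity.} By (1), only $W_1\subseteq\Sigma_N(a)$ has to be
proved. Take $N$ from Lemma \ref{lem:flat}\,(1). If
$p\notin\Sigma_N(a)$, then $\eabs X^N\chi a$ is bounded for some cutoff
$\chi^w$ at $p$, so $(\chi a)^wf\in\cC$. Since
$p\notin\WF'(A-(\chi a)^w)$, we get $p\notin\WF_\cC(Af)$.

\emph{Sufficiency.} Let $W_1\subseteq\Sigma_N(a)$, and take $s$ from
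Lemma \ref{lem:flat}\,(2). By \eqref{eq:scale} there is an $M\ge M_0$
such that each operator in $\Psi$ is bounded from $\cH^{-s}$ to
$\cH^{-M}$. Using Lemma \ref{lem:micro}\,(1) and a countable base of the
topology, choose a countable set $\cP\subseteq\Psi$ which contains
cutoffs with arbitrarily small support at every point of $\Omega$. Put
$$
\cP_i=\{\,P\in\cP\,;\,\WF'(P)\cap W_i=\emptyset\,\},\qquad i=1,2 .
$$
Let $\cF$ consist of all $f\in\cH^{-M}$ such that $PAf\in\cC$ for
$P\in\cP_1$ and $Pf\in\cB$ for $P\in\cP_2$. With $\nm f{-M}$ and the
corresponding quasi-seminorms, $\cF$ is an F-space containing $\cS$.
Every $f\in\cF$ satisfies
$$
\WF_\cC(Af)\subseteq W_1,\qquad\WF_\cB(f)\subseteq W_2 .
$$
We claim that, for $P\in\cP$, the following subspaces are meagre in
$\cF$:
\begin{itemize}
\item[(a)] $\{f\,;\,Pf\in\cB\}$, if $P$ is a cutoff at some
$p\in W_2\cap\Char_m(a)$;
\item[(b)] $\{f\,;\,PAf\in\cC\}$, if $P$ is a cutoff at some $p\in W_1$.
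\end{itemize}
Each of them becomes an F-space when $\nm{Pf}\cB$, respectively
$\nm{PAf}\cC$, is added to the quasi-seminorms. If it is not meagre, then
by the open mapping theorem \cite[Theorem 2.11]{Ru} it equals $\cF$, with
the same topology. The added quasi-seminorm is then bounded on $\cF$ by
\begin{equation}\label{eq:graph}
C\Big(\nm f{-M}+\sum_j\nm{P_j'Af}\cC+\sum_j\nm{P_j''f}\cB\Big),
\end{equation}
with finitely many $P_j'\in\cP_1$ and $P_j''\in\cP_2$.

In case (a), let $\widetilde A$ be as in Remark \ref{rem:reduce}. By the
closed graph theorem, $\nm{P_j'Af}\cC\le C\nm{\widetilde Af}\cB$ for
$f\in\cS$. Writing $f=Pf+(I-P)f$, we obtain \eqref{eq:apriori} for
$\widetilde A$, with $I-P$ and the $P_j''$ as the operators $E_j$. Since
$p\in\Char_1(\widetilde a)$, this contradicts Proposition
\ref{prop:apriori}.

In case (b) we have $p\in W_1\subseteq W_2$. So there is a cutoff $P_0$
at $p$ whose support misses $\WF'(I-P)$ and all the sets $\WF'(P_j')$
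and $\WF'(P_j'')$. Then $(I-P)AP_0$, $P_j'AP_0$ and $P_j''P_0$ belong to
$\cR$. Inserting $f=P_0v$ in \eqref{eq:graph}, we get
$\nm{AP_0v}\cC\le C\nm v{-s}$ for $v\in\cS$. By Lemma
\ref{lem:flat}\,(2), the symbol of $AP_0$ is $O(\eabs X^{-N})$. Near $p$
it differs from $a$ by a rapidly decreasing function. This contradicts
$p\in\Sigma_N(a)$, and the claim follows.

By Baire's theorem, some $f\in\cF$ lies in none of the countably many
subspaces (a) and (b). For this $f$, Lemma \ref{lem:wf} gives
$\WF_\cC(Af)=W_1$ and $W_2\cap\Char_m(a)\subseteq\WF_\cB(f)$. By (1),
also $W_1\subseteq\WF_\cB(f)$. Since
$W_2=W_1\cup(W_2\cap\Char_m(a))$, we conclude that $\WF_\cB(f)=W_2$.
\end{proof}

\begin{thm}\label{thm:equiv}
For $a\in S(m,g)$ and $p\in\Omega$ the following conditions are
equivalent:
\begin{enumerate}
\item every limit operator of $a$ at $p$ is injective on $\cS'$;
\item $p\notin\WF'(I-Qa^w)$ for some $Q\in\Psi(1/m)$;
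\item for every pair $(\cB,\cC)$, ordered with respect to $m$, and every
$f\in\cS'$, $p\in\WF_\cB(f)$ implies $p\in\WF_\cC(a^wf)$;
\item the property in {\rm(3)} holds for one such pair of quasi-Banach
spaces.
\end{enumerate}
In particular, $\Char_m(a)$ is closed and does not depend on the choice
of the maps $S_X$.
\end{thm}

\begin{proof}
Proposition \ref{prop:parametrix} gives (1) $\Rightarrow$ (2), and
(2) $\Rightarrow$ (3) was shown in the proof of Theorem
\ref{thm:main}\,(1). The pair $(\Lambda^{-1}L^2,L^2)$ gives
(3) $\Rightarrow$ (4). Finally, (4) $\Rightarrow$ (1) follows from
Theorem \ref{thm:main}\,(2) with $W_1=\emptyset$ and $W_2=\{p\}$. The
last assertion is clear from (2).
\end{proof}

The global regularity theorem for $\SG$-elliptic operators in
\cite{CJT} now becomes an equivalence.

\begin{thm}\label{thm:global}
Let $a\in S(m,g)$, and let $(\cB,\cC)$ be a pair of quasi-Banach spaces,
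ordered with respect to $m$. The following conditions are equivalent:
\begin{enumerate}
\item $\Char_m(a)=\emptyset$;
\item $I-Qa^w\in\cR$ for some $Q\in\Psi(1/m)$;
\item if $f\in\cS'$ and $a^wf\in\cC$, then $f\in\cB$;
\item $a^w:\cB\to\cC$ has finite-dimensional kernel and closed range.
\end{enumerate}
\end{thm}

\begin{proof}
If (1) holds, then Proposition \ref{prop:parametrix} and compactness give
$Q_1,\dots,Q_k$ with $\bigcap_j\WF'(I-Q_ja^w)=\emptyset$. The product of
the operators $I-Q_ja^w$ lies in $\cR$ and has the form $I-Qa^w$. This is
(2). Clearly (2) implies (3). It also implies (4), since the operators in
$\cR$ are compact on $\cB$. By Theorem \ref{thm:main}\,(2) and
\eqref{eq:empty}, (3) implies (1).

Assume (4). By the open mapping theorem, each $f\in\cB$ is a sum
$f_0+f_1$ with $a^wf_0=0$ and $\nm{f_1}\cB\le C\nm{a^wf}\cC$. On the
kernel, the quasi-norm of $\cB$ is equivalent to the norm of
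$\cH^{-M_0}$. Hence $\nm f\cB\le C(\nm{a^wf}\cC+\nm f{-M_0})$, and (1)
follows from Remark \ref{rem:reduce} and Proposition
\ref{prop:apriori}.
\end{proof}

\begin{rem}
Let $\gamma=\delta=0$ in Example \ref{ex:SG}, let $m=\omega_0$ be a
weight as in \cite{CJT}, and let $a\in\SG^{(\omega_0)}_{r,\rho}$. Then
$\op_t(a)=b^w$ with $b-a\in S(mh,g)$ \cite[Theorem 18.5.10]{Ho}. The
function $h=\eabs x^{-r}\eabs\xi^{-\rho}$ tends to zero at all the points
listed in Proposition \ref{prop:same}. By Remark \ref{rem:pointwise},
$\Char_m(b)$ agrees there with the characteristic set of $a$ in
\cite{CJT}. So Theorem \ref{thm:main}\,(1) contains \eqref{eq:old} for
all three components. If $r,\rho>0$, then part (2) gives, for every
$\SG$-ordered pair of Banach spaces, a single $f$ with
$$
\op_t(a)f\in\cC\quad\text{and}\quad\WF_\cB(f)=\Char(a).
$$

Part (2) does not extend to Fr\'echet spaces. For $m=1$, all $e$-points
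are characteristic for $a=\eabs x^{-1}$, but multiplication by $a$
preserves $\WF_{\cS}$.
\end{rem}

\section{Examples}\label{sec:ex}

The two examples below show that, when $h=1$, a pointwise lower bound
for $|a|/m$ is neither sufficient nor necessary for regularity without
loss.

\begin{example}\label{ex:positive}
Let $d=1$, $m=1$ and $h=1$, for instance $\gamma=r$ and $\delta=\rho$ in
Example \ref{ex:SG}. The projection $H_1\otimes H_1^*$ has the Weyl
symbol
$$
q(X)=2(2|X|^2-1)e^{-|X|^2}\le4e^{-3/2}<9/10 .
$$
Given $p\in\Omega$ and a large $j_0$, choose $X_j\to p$ such that
$d_G(X_j,X_k)\ge2^{j_0+k}$ for $1\le j<k$, and put
$$
a=1-\sum_{j\ge1}q\circ\kappa_{X_j}^{-1}.
$$
For each $Y$ we have $d_G(Y,X_j)\ge2^{j_0+j-1}$ for all $j$ with at most
one exception. By Lemma \ref{lem:rescale}\,(1), $a\in S(1,g)$, and
$a\ge1/20$ if $j_0$ is large enough. Nevertheless $a_{X_j}\to1-q$ and
$(1-q)^wH_1=0$, so $p\in\Char_1(a)$. For every admissible quasi-Banach
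space $\cB$ there is therefore an $f$ with $a^wf\in\cB$ and
$\WF_\cB(f)=\{p\}$.
\end{example}

\begin{example}
Let $d=2$, $\lambda\in\mathbf C$, and consider the Grushin operator
$$
a^w=D_1^2+x_1^2D_2^2+\lambda D_2 .
$$
Take $g=\eabs\xi|dx|^2+\eabs\xi^{-1}|d\xi|^2$, which is the case
$r=\gamma=0$, $\rho=\delta=1/2$. Put $t_1=x_1\eabs\xi^{1/2}$ and
$t_2=\xi_1\eabs\xi^{-1/2}$. Then $m=\eabs\xi(1+t_1^2+t_2^2)$ is a
$g$-weight and $a\in S(m,g)$. With
$S_X(y,\eta)=(\eabs\xi^{-1/2}y,\eabs\xi^{1/2}\eta)$ we get
$$
a_X(y,\eta)=\frac{(t_2+\eta_1)^2+(t_1+y_1)^2\zeta^2+\lambda\zeta}
{1+t_1^2+t_2^2},\qquad
\zeta=\frac{\xi_2}{\eabs\xi}+\frac{\eta_2}{\eabs\xi^{1/2}} .
$$
Let $X$ tend to a $\psi$-point. If $|t|\to\infty$, then all limits are
positive constants. If $t$ converges, then the point satisfies
$x_1=\xi_1=0$ and $\pm\xi_2>0$, and the limit operator is a positive
multiple of $(D_1+t_2)^2+(y_1+t_1)^2\pm\lambda$. It is injective on
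$\cS'$ unless $\mp\lambda\in\{1,3,5,\dots\}$.

Hence, for an ordered pair of quasi-Banach spaces,
$\WF^\psi_\cC(a^wf)=\WF^\psi_\cB(f)$ holds for all $f$ exactly when
$\lambda$ is not an odd integer. This is the classical condition from
\cite{Gr}. For every real $\lambda\ne0$, on the other hand, $a$ vanishes
along a sequence tending to a $\psi$-point. The pointwise characteristic
set then contains that point, for any choice of weight.
\end{example}

\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

It remains to construct the parametrix. Let $X_\nu$ and $\fy_\nu$ be as
in (F1) for the metric $G$, and write $U_\nu=U_{X_\nu}$. We first show
that, for every sufficiently large $s$,
\begin{equation}\label{eq:frame}
C_s^{-1}\nm f{L^2}^2\le\sum_\nu\nm{U_\nu^*f}{-s}^2\le C_s\nm f{L^2}^2,
\qquad f\in L^2 .
\end{equation}
This is a variant of the almost orthogonality estimates in \cite{BC}.

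The partial sums of $\sum\fy_\nu$ are bounded in $S(1,G)$ and tend to
$1$ pointwise. Hence $\sum\fy_\nu^w=I$ in the weak operator topology.
Since the functions $\fy_\nu\circ\kappa_{X_\nu}$ are bounded in $\cS$,
we have $|(\fy_\nu^wf,f)|\le C_s\nm{U_\nu^*f}{-s}^2$. The first
inequality follows.

The balls in (F1) have equal volumes and bounded overlap. By
\eqref{eq:dist} and $\det G=1$, we get for large $N$
$$
\sum_\nu w_{X_\nu}(Y)^{-N}\le C\int w_Y(Z)^{-N}\,dZ\le C',
$$
uniformly in $Y$. Let $q$ be the symbol of $\psi\otimes\psi^*$,
$\psi\in\cS$. By Lemma \ref{lem:rescale}\,(1), any given seminorm in
$S(1,G)$ of the partial sums of $\sum q\circ\kappa_{X_\nu}^{-1}$ is
bounded by $C\nm\psi{s_1}^2$, for some $s_1$. Thus (F3) gives
$$
\sum_\nu|(U_\nu^*f,\psi)|^2\le C\nm\psi{s_1}^2\nm f{L^2}^2 .
$$
Take $\psi=H_\alpha$, multiply by $(1+|\alpha|)^{-s}$ and sum over
$\alpha$. This proves the second inequality for $s>s_1+d$.

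\begin{proof}[Proof of Proposition \ref{prop:parametrix}]
By Remark \ref{rem:reduce} we may assume that $m=1$. Put
$$
A_0=a^w,\qquad A_1=\sum_\alpha e^{-|\alpha|}H_\alpha\otimes H_\alpha^*,
\qquad A_j=I-P_j\quad(j\ge2),
$$
where the $P_j$ are cutoffs at $p$ whose supports shrink to $p$. The
operator $A_1$ belongs to $\cR$ and is injective on $\cS'$. Let
$T_n=\sum_{j=0}^nA_j^*A_j\in\Psi$. If some $T_n$ is invertible on $L^2$,
then $T_n^{-1}\in\Psi$ by (F5) for $g$. With $Q=T_n^{-1}A_0^*$ we get
$$
I-Qa^w=\sum_{j=1}^nT_n^{-1}A_j^*A_j,
$$
and $p\notin\WF'(I-Qa^w)$ by Lemma \ref{lem:micro}\,(2).

Suppose that no $T_n$ is invertible. As $T_n\ge0$, there are unit
vectors $f_n\in L^2$ with $\sum_{j\le n}\nm{A_jf_n}{L^2}^2\le1/n$. Fix a
large $s$. Using \eqref{eq:frame} for $s$ and for $s+1$, we obtain
$$
\sum_\nu\Big(\nm{U_\nu^*f_n}{-s}^2
+n\sum_{j\le n}\nm{U_\nu^*A_jf_n}{-s}^2\Big)
\le C\sum_\nu\nm{U_\nu^*f_n}{-s-1}^2,
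$$
where $C$ is independent of $n$. For each $n$, the same inequality must
hold between the terms with some index $\nu$. Let $Z_n=X_\nu$ for this
index, and $u_n=U_\nu^*f_n/\nm{U_\nu^*f_n}{-s-1}$. Then
$$
\nm{u_n}{-s-1}=1,\qquad\nm{u_n}{-s}^2\le C,\qquad
\nm{(A_j)_{Z_n}u_n}{-s}^2\le C/n\quad(j\le n).
$$
By compactness we may assume that $u_n\to u$ in $\cH^{-s-1}$, and then
$u\ne0$.

If $Z_n=Z$ for infinitely many $n$, then $A_1U_Zu=0$, which is
impossible. Since the family $(X_\nu)$ is locally finite, we may
therefore assume that $Z_n\to p'\in\Omega$. If $p'\ne p$, then
$p'\notin\WF'(P_j)$ for some $j$. In that case $(A_j)_{Z_n}u_n\to u$ by
Lemmas \ref{lem:micro}\,(3) and \ref{lem:rescale}\,(3), so $u=0$. Hence
$p'=p$. Along a further subsequence, $a_{Z_n}$ converges to some $b$,
and $b^wu=0$. Thus $p\in\Char_1(a)$, contrary to the hypothesis.
\end{proof}

\end{document}
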